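\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rt}{\mathrm{rt}}

\title{Convergence of recursive functions on large Galton-Watson trees and applications to logical limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small We prove that every recursive function with finitely many values, evaluated on a critical multi-type Galton-Watson tree of size $n$, converges in distribution along residue classes of $n$, and we identify the period and the limit. Nothing is assumed about the recursion, and no moment beyond the mean is required. We then determine which first-order and monadic second-order limit laws hold for simply generated trees whose weights grow at most exponentially, including those which exhibit condensation.}\end{quote}

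\section{Introduction}

A recursive function on a rooted tree gives each vertex a value in a finite set, this value being a prescribed, possibly random, function of the values of its children. The truth value of a Boolean formula, the winner of a game and the run of a tree automaton are all computed in this way. So is the truth of any sentence of monadic second-order (MSO) logic. The problem considered here is whether the value at the root of a large random tree has a limiting distribution.

Two methods have been used on it. The first is the singularity analysis of systems of equations developed by Lalley \cite{Lal}, Drmota \cite{Drm} and Woods \cite{Woo}. With it, Woods showed that every MSO sentence has a limiting probability on uniform rooted labelled or unlabelled trees, and Albert, Bouvel, F\'eray and Noy \cite{ABFN} obtained a first-order limit law for $231$-avoiding permutations. This method needs generating functions which are analytic at the critical point, which for a Galton-Watson tree means exponential moments.

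The second method uses the local convergence of critical trees to Kesten's infinite tree \cite{K86,Jan,AD}. Broutin, Devroye and Fraiman \cite{BDF} proved in this way that the value of the root converges if a Markov chain running along the infinite spine is \emph{coalescent}, so that the value is essentially decided near the root (see also \cite{BM} for and/or trees). Here the restriction bears on the recursion. It already excludes counting the leaves modulo $2$, and an MSO sentence on plane trees can do much more than that.

These results leave open the case of a general recursion on a tree with a heavy-tailed offspring distribution. Our main result, Theorem \ref{main}, settles it for all irreducible critical multi-type trees and for a general notion of size. There is an obvious obstruction to convergence: the value may determine the size of the tree modulo some integer $m$. We show that there is no other one. Along each class modulo $m$, the value converges to the stationary distribution of the spine chain conditioned on that class. Among simply generated trees, this property characterizes the critical ones (Proposition \ref{sharp}).

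Recursions which come from logic have more structure, and for them we can go beyond criticality. Theorem \ref{logic} covers every weight sequence whose generating function has a positive radius of convergence. It thus includes the non-generic trees of \cite{JS,Jan}, whose local limit has a vertex of infinite degree. First-order sentences always have a limiting probability. The same holds for MSO sentences on unordered trees if and only if the allowed degrees are unbounded. For plane trees, all MSO sentences converge along residue classes if and only if those of the form ``the root degree is $j$ modulo $\ell$'' do. This last condition is automatic for critical or smooth weights, but it can fail. When the radius of convergence is zero, we only show that all these laws can fail.

\medskip

The proof of Theorem \ref{main} does not go through the local limit, which does not determine the value in general. It relies on a ratio limit theorem for the joint distribution of the size and the value, and combines three existing ideas. We change the size without changing the value by switching between two patterns, as Kesten did for self-avoiding walks \cite{K63}. We obtain an inequality from Fatou's lemma and turn it into an equality by comparing total masses, as in Bertoin and Doney \cite{BD} for random walks and in Stephenson \cite[Section 4.2]{Ste} for multi-type trees. Finally, the limit is unique because any two trees fit inside a third one, an observation which underlies the logical limit laws of \cite{Woo,McC,HMNT,ABFN}.

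Let us mention some other related work. For a constant recursion, our ratio limit theorem was proved in \cite{Ste} when one type is counted or when there are exponential moments. Further local limit theorems for multi-type trees can be found in \cite{ADG,BS}. First-order properties of Galton-Watson trees which are not conditioned on their size are studied in \cite{PS}.

\medskip

Section 2 sets up trees and recursions. Theorem \ref{main} is stated in Section 3 and proved in Section 4. Section 5 gathers what we need about simply generated trees and logic, Section 6 contains the logical limit laws, and Section 7 gives the counterexamples.

\section{Background on trees and recursions}

\subsection{Basic definitions}

\noindent\textbf{Trees.} Let $[K]=\{1,\ldots,K\}$ be a set of \emph{types} and $\Omega$ a countable set of \emph{symbols}. Each symbol $\omega$ has a type, an arity $k(\omega)\in\Z_+$ and an ordered list of $k(\omega)$ child types. A \emph{tree} is a finite rooted plane tree whose vertices carry symbols, in such a way that the children of a vertex carrying $\omega$ have the number and the types listed by $\omega$. The type of a tree is that of its root. A \emph{copy} of a tree $u$ in a tree $t$ is a vertex of $t$ which, together with all its descendants, forms $u$.

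\bigskip

\noindent\textbf{Galton-Watson distributions.} Let $p:\Omega\to(0,1]$ have sum $1$ over the symbols of each type. Let $A_{ij}$ be the mean number of children of type $j$ of a symbol of type $i$ drawn according to $p$. We always assume that the matrix $A$ is finite and irreducible, that its spectral radius is at most $1$, and that some symbol has arity at least $2$. The associated branching process then dies out almost surely \cite[Chapter V]{AN}. Hence, if $p(t)$ is the product of $p$ over the vertices of $t$, the formula $\pr^{(i)}(T=t)=p(t)$ defines a probability distribution on the trees of type $i$. The usual multi-type Galton-Watson trees are obtained by taking one symbol for each type and each possible ordered offspring.

We call $p$ \emph{critical} if the spectral radius is $1$. In that case we fix positive left and right eigenvectors $(a_i)$ and $(b_i)$ of $A$ for the eigenvalue $1$, with $\sum_i a_ib_i=1$.

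\bigskip

\noindent\textbf{Size.} We fix a bounded function $\gamma:\Omega\to\Z_+$ which is not identically zero. The \emph{size} $|t|$ is the sum of $\gamma$ over the vertices of $t$. Examples are the number of vertices, the number of leaves, and weighted counts of the types.

\bigskip

\noindent\textbf{Contexts.} A \emph{context} $C$ is defined like a tree, except that one leaf, the \emph{hole}, has a type but no symbol. The hole does not contribute to $p(C)$ or to $|C|$. Filling it with a tree $t$ of the right type gives a tree $C[t]$. A context is \emph{elementary} if its hole is a child of its root, and every context is a composition of elementary ones. Summing over the subtrees at the other children of the root shows that
\begin{equation}\label{mass}
\sum_{C}p(C)=A_{ij},
\end{equation}
where the sum is over the elementary contexts of type $i$ with a hole of type $j$.

We also use contexts $B$ with two holes, and write $B[t,t']$. Since $A$ is irreducible and some arity is at least $2$, these exist for every choice of the types of the root and of the holes.

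\bigskip

\noindent\textbf{Recursions.} A \emph{recursion} consists of a finite set $V$ and of an arbitrary function $f_\omega:V^{k(\omega)}\to V$ for each symbol $\omega$. If the root of $t$ carries $\omega$ and the subtrees at its children have values $v_1,\ldots,v_k$, then the \emph{value} of $t$ is $f_\omega(v_1,\ldots,v_k)$. This includes the randomized recursions of \cite{BDF}, in which each vertex uses an independent auxiliary variable. Indeed, there are finitely many functions from $V^k$ to $V$, so the function used at a vertex can be made part of its symbol.

The \emph{state} $\st(t)$ is the pair formed by the type and the value of $t$. We let $X$ be the finite set of states of trees, and write $e(x)$ for the type of $x\in X$. The state of $C[t]$ depends only on $C$ and on $x=\st(t)$, and we denote it by $C(x)$. Finally, we set
\[
q_i(n)=\pr^{(i)}(|T|=n),\qquad q_x(n)=\pr^{(e(x))}\big(\st(T)=x,\ |T|=n\big).
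\]

\subsection{Periodicity}

Define two integers by
\[
d=\gcd\big\{|t|-|t'|:\ t,t'\text{ have the same type}\big\},\qquad
m=\gcd\big\{|t|-|t'|:\ \st(t)=\st(t')\big\}.
\]
Contexts with two holes produce trees of arbitrarily large size, so both are positive, and $d$ divides $m$. The sizes of all trees of type $i$ lie in one class $\alpha_i\in\Z/d\Z$. The sizes of all trees with state $x$ lie in one class $\rho(x)\in\Z/m\Z$, and we have $\rho(C(x))=\rho(x)+|C|$.

\begin{lemma}\label{subexp}
Let $i,j\in[K]$.
\begin{itemize}
\item[(i)] We have $q_i(n)>0$ for all large $n\in\alpha_i$. Every large integer in $\alpha_i-\alpha_j$ is the size of a context of type $i$ with a hole of type $j$.
\item[(ii)] If $\E^{(i)}[z^{|T|}]=\infty$ for all $z>1$, and in particular if $p$ is critical, then $q_i(n)=\e^{-o(n)}$ as $n\to\infty$ in $\alpha_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $B$ whose root and two holes have type $i$, and let $r(n)=p(B)q_i(n-|B|)$. Since $(t,t')\mapsto B[t,t']$ is injective, we have $r(n+n')\geq r(n)r(n')$. The support of $r$ is thus closed under addition, and so it generates the same group as its differences. This group is $d\Z$, because two trees of any common type can be placed in the same context of type $i$. The support therefore lies in $d\Z$ and contains all large multiples of $d$. This is the first claim of (i). The second follows by filling one hole of a context with two holes.

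By Fekete's lemma, $r(n)^{1/n}$ converges along $d\Z$, and the hypothesis of (ii) forces the limit to be $1$. If $p$ is critical, all entries of $\sum_h A^h$ are infinite, so that $\E^{(i)}[|T|]=\infty$ and the hypothesis holds.
\end{proof}

\section{The limiting distribution of a recursion}

In this section and the next one, $p$ is critical.

\subsection{The spine chain}

The \emph{spine chain} is the following Markov chain on $X$. From a state $x$ of type $j$, choose an elementary context $C$ with a hole of type $j$ with probability $a_ip(C)/a_j$, where $i$ is the type of $C$, and move to $C(x)$. These probabilities add up to $1$ by \eqref{mass}. We write $P$ for the transition matrix. Informally, the chain follows the values along the spine of Kesten's tree in the direction of the root.

\begin{prop}\label{unique}
The spine chain has a unique stationary distribution $\pi$. It gives mass $a_ib_i$ to the states of type $i$.
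\end{prop}

\begin{proof}
The states accessible from $x$ are the $C(x)$, where $C$ is any context with a hole of type $e(x)$. For any two trees $t$ and $t'$, the state of $B[t,t']$ is accessible from both $\st(t)$ and $\st(t')$, so there is only one recurrent class. The type is itself an irreducible Markov chain, which moves from $j$ to $i$ with probability $a_iA_{ij}/a_j$, and $(a_ib_i)$ is stationary for it.
\end{proof}

\subsection{Convergence of the value of the root}

\begin{theo}\label{main}
Assume that $p$ is critical, consider any recursion, and let $x\in X$ have type $i$. As $n$ tends to infinity in the class $\rho(x)$ modulo $m$,
\[
\pr^{(i)}\big(\st(T)=x\ \big|\ |T|=n\big)\longrightarrow \frac{m}{d}\,\frac{\pi(x)}{a_ib_i}.
\]
If $\pi(x)=0$, the convergence is exponentially fast.
\end{theo}

For $n$ outside $\rho(x)$ the probability is zero. The value of the root thus converges in distribution along each class modulo $m$ contained in $\alpha_i$. Different classes give limits with disjoint supports, so there is convergence along the whole of $\alpha_i$ if and only if $m=d$.

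\begin{rem}
Let $K=1$ and assume that each $f_\omega$ is bijective in each of its variables. This is the case when a random bracketing is evaluated in a finite quasigroup, or when the value records the size, the number of leaves and the total path length modulo some integer. Every context then permutes $X$, so distinct states never coalesce. Since $P$ is doubly stochastic, $\pi$ is uniform. The value is therefore asymptotically uniform on $\{x\in X:\ n\in\rho(x)\}$, for every critical offspring distribution.
\end{rem}

\section{Proof of Theorem \ref{main}}

\subsection{The main ingredient}

Let
\[
Q(n)=\sum_{z=0}^{m-1}\sum_{i\in[K]}a_iq_i(n+z).
\]
By Lemma \ref{subexp}, $Q(n)=\e^{-o(n)}$ along all integers.

\begin{prop}\label{ratio}
For every $x\in X$ and every fixed $z\in\Z$, as $n\to\infty$ with $n+z\in\rho(x)$,
\[
\frac{a_{e(x)}\,q_x(n+z)}{Q(n)}\longrightarrow\pi(x).
\]
\end{prop}

\noindent\textbf{Proof that Theorem \ref{main} follows from Proposition \ref{ratio}:} first apply the proposition to the recursion with a single value. Its states are the types and its period is $d$. Calling $Q_0$ the corresponding normalization, we get $a_iq_i(n+z)/Q_0(n)\to a_ib_i$ when $n+z\in\alpha_i$. Summing over $i$ and over $0\leq z<m$ gives $Q(n)/Q_0(n)\to m/d$. Hence, for $n\in\rho(x)$,
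\[
\frac{q_x(n)}{q_i(n)}=\frac{a_iq_x(n)}{Q(n)}\cdot\frac{Q(n)}{Q_0(n)}\cdot\frac{Q_0(n)}{a_iq_i(n)}\longrightarrow\frac{m}{d}\,\frac{\pi(x)}{a_ib_i}.
\]
Now fix a tree $u$ whose state is recurrent. Any tree containing a copy of $u$ has a recurrent state. The exponential decay when $\pi(x)=0$ thus follows from Lemma \ref{pattern} below and Lemma \ref{subexp}. \qed

\subsection{Changing the size without changing the state}

\begin{lemma}\label{pattern}
For every tree $u$ there is $c>0$ such that, for all $i$ and all large $n$,
\[
\pr^{(i)}\big(|T|=n,\ T\text{ has fewer than }cn\text{ copies of }u\big)\leq\e^{-cn}.
\]
\end{lemma}

\begin{proof}
For each type $j$, choose a tree $u_j$ of type $j$ which contains a copy of $u$. Let $L$ be the largest number of vertices of the $u_j$, and let $\delta=\min_jp(u_j)$. Draw the symbols of $T$ one at a time in depth-first order, starting a new independent tree whenever the current one is complete, and group the steps into blocks of length $L$.

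Call a block successful if the subtree at its first vertex is $u_j$, where $j$ is the type of that vertex. Whether this happens is known at the end of the block, and it has probability at least $\delta$ given the previous blocks. The number of successes among the first $N$ blocks thus dominates a binomial variable with parameters $N$ and $\delta$. Distinct successes give distinct copies of $u$. If $|T|=n$, the first $\lfloor n/(L\max\gamma)\rfloor$ blocks all belong to $T$, and Hoeffding's inequality concludes.
\end{proof}

\begin{lemma}\label{switch}
Let $t$ and $t'$ have the same state, and let $D=|t'|-|t|$. For every $\varepsilon>0$ there is $c>0$ such that, for all $x\in X$ and all large $n$,
\[
q_x(n)\leq(1+\varepsilon)\,q_x(n+D)+\e^{-cn}.
\]
\end{lemma}

\begin{proof}
We may assume that $D\neq0$. Let $u=B[t,s]$ and $v=B[t',s]$, where $B$ is a context with two holes and the tree $s$ is so tall that $u$ and $v$ have the same height. These two trees have the same state, and $|v|-|u|=D$.

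Call \emph{site} of a tree any copy of $u$ or of $v$. Since $u$ and $v$ have the same height, no site is an ancestor of another one, and replacing $u$ by $v$ or $v$ by $u$ at a site leaves the set of sites unchanged. Say that two trees are equivalent if they differ by such replacements. The state and the number $N$ of sites are constant on each equivalence class. Given the class of $T$, the number $J$ of sites which are copies of $v$ is binomial with parameters $N$ and $\theta=p(v)/(p(u)+p(v))$, and $|T|-DJ$ is constant. In each class, at most one value $j$ of $J$ gives size $n$, and $j+1$ then gives size $n+D$. For $j<N$, the binomial probabilities satisfy
\[
\frac{\pr(J=j)}{\pr(J=j+1)}=\frac{(j+1)(1-\theta)}{(N-j)\,\theta}.
\]
There is $\eta>0$ such that this ratio is at most $1+\varepsilon$ when $N$ is large and $|j-\theta N|\leq\eta N$.

Let $c_0$ be the constant of Lemma \ref{pattern} for $u$. Summing over the classes with state $x$, we see that the trees with $N\geq c_0n$ and $|J-\theta N|\leq\eta N$ contribute at most $(1+\varepsilon)q_x(n+D)$ to $q_x(n)$. By Lemma \ref{pattern} and Hoeffding's inequality, the other trees contribute at most $\e^{-c_0n}+2\e^{-2\eta^2c_0n}$.
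\end{proof}

\subsection{Identifying the limit}

We now prove Proposition \ref{ratio}.

\medskip

\noindent\textit{The ratios are bounded.} Take two trees with the same state whose sizes differ by $D>0$. We apply Lemma \ref{switch} to $D$ and to $-D$, sum over the states of type $i$, and use Lemma \ref{subexp} (ii). This gives $q_i(n+D)\sim q_i(n)$ along $\alpha_i$.

Let $z\in\alpha_i-\alpha_j$ be any integer, positive or not. For some $\ell\geq0$ there is a context $C$ of type $i$, with a hole of type $j$ and with size $z+\ell D$. Then, along $\alpha_j$,
\[
p(C)\,q_j(n)\leq q_i(n+z+\ell D)\sim q_i(n+z).
\]
Non-zero terms $q_i(n')$ and $q_j(n)$ with $n'-n$ bounded are therefore comparable. In particular, $q_x(n+z)=O(Q(n))$ for every fixed $z$.

\medskip

\noindent\textit{Their limits are periodic.} From any sequence of integers $n$ tending to infinity, we can extract a subsequence along which $n$ has a constant residue $r$ modulo $m$ and all the limits
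\[
h_x(z)=\lim\frac{a_{e(x)}\,q_x(n+z)}{Q(n)},\qquad x\in X,\ z\in\Z,
\]
exist. Since $Q(n)=\e^{-o(n)}$, Lemma \ref{switch} gives $h_x(z)\leq h_x(z+D)$ whenever $D$ is a difference of sizes of two trees with the same state. These differences form a symmetric set which generates $m\Z$, so $h_x$ is $m$-periodic. Moreover, $h_x(z)=0$ unless $r+z\in\rho(x)$. Call $h(x)$ the value of $h_x$ on that class. The definition of $Q$ gives $\sum_xh(x)=1$, and it remains to prove that $h=\pi$.

\medskip

\noindent\textit{Their limits are stationary.} Let $y$ be a state of type $i$, choose $z$ with $r+z\in\rho(y)$, and let $\mathcal C$ be a finite set of elementary contexts of type $i$. For large $n$, a tree of size $n+z$ can be written in at most one way as $C[t]$ with $C\in\mathcal C$, since $t$ must be the unique largest subtree at a child of the root. Hence
\[
q_y(n+z)\geq\sum_{C\in\mathcal C}\ \sum_{x:\,C(x)=y}p(C)\,q_x(n+z-|C|).
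\]
In each term we have $n+z-|C|\in\rho(x)$. Multiply by $a_i/Q(n)$, take the limit, and then let $\mathcal C$ increase. We obtain
\[
h(y)\geq\sum_{C}\ \sum_{x:\,C(x)=y}\frac{a_i\,p(C)}{a_{e(x)}}\,h(x)=\sum_{x\in X}h(x)P(x,y).
\]
Both sides have sum $1$ over $y$, so all these inequalities are equalities. Proposition \ref{unique} now gives $h=\pi$. \qed

\section{Background on simply generated trees and logic}

\subsection{Simply generated trees}

From now on there is one type, symbols are degrees (numbers of children), and $|t|$ is the number of vertices. Let $w=(w_k)_{k\geq0}$ be nonnegative weights, with $w_0>0$ and $w_k>0$ for some $k\geq2$. We only consider trees and contexts whose degrees all have positive weight. Then $d=\gcd\{k:w_k>0\}$, and sizes lie in $1+d\Z$. For large $n$ in this class, $T_n$ is the random tree with $n$ vertices whose probability is proportional to the product of the weights of its degrees, and $\Delta_n$ is the degree of its root.

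Limits involving $T_n$ are always taken along $1+d\Z$. A sequence is called \emph{asymptotically periodic} if it converges along each residue class modulo some multiple of $d$.

Let $R$ be the radius of convergence of $\Phi(z)=\sum w_kz^k$. If $R>0$, then $T_n$ is a Galton-Watson tree conditioned on its size, with an offspring distribution of the form $\mu(k)=w_k\tau^k/\Phi(\tau)$. The parameter $\tau$ can be chosen so that one of the following holds \cite[Sections 7 and 8]{Jan}:
\begin{itemize}
\item $\mu$ has mean $1$, and we say that $w$ is \emph{critical};
\item $\mu$ has mean $\nu<1$ and $\tau=R<\infty$, and we say that $w$ is \emph{non-generic}.
\end{itemize}
In the second case $\mu$ has no exponential moment, and in particular its support is unbounded. Lemma \ref{subexp} (ii) thus applies in both cases.

Let $F_k$ be a forest of $k$ independent Galton-Watson trees with offspring distribution $\mu$, and let $S_n$ be a sum of $n$ independent variables with distribution $\mu$. The cyclic lemma \cite[Chapter 6]{Pit} gives
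\begin{equation}\label{cyclic}
q(k,n):=\pr(|F_k|=n)=\frac kn\,\pr(S_n=n-k).
\end{equation}
We need a version of the ratio limit theorem of Chung and Erd\H{o}s \cite{CE}, and recall its classical proof (see \cite{Nev}).

\begin{lemma}\label{CE}
Let $(n,s)$ run through a sequence such that $n\to\infty$ and $\pr(S_n=s)=\e^{-o(n)}$. Then $\pr(S_{n+j}=s+y)\sim\pr(S_n=s)$ for every fixed $(j,y)\in\Z\times d\Z$.
\end{lemma}

\begin{proof}
Let $\mu(y)>0$, and let $N_y$ be the number of terms of $S_n$ equal to $y$. By exchangeability,
\[
\mu(y)\,\frac{\pr(S_{n-1}=s-y)}{\pr(S_n=s)}=\E\Big[\frac{N_y}{n}\ \Big|\ S_n=s\Big].
\]
This tends to $\mu(y)$, because deviations of $N_y/n$ have exponentially small probability. The claim thus holds for the shift $-(1,y)$. It also holds for $(1,y)$, because $\pr(S_{n+1}=s+y)\geq\mu(y)\pr(S_n=s)$ shows that the sequence $(n+1,s+y)$ satisfies the hypothesis. Both shifts preserve the hypothesis, so they can be composed, and they generate $\Z\times d\Z$.
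\end{proof}

Together with \eqref{cyclic}, this gives the known limits, for fixed $k$,
\begin{equation}\label{rootdeg}
\frac{q(1,n+d)}{q(1,n)}\longrightarrow1,\qquad
\pr(\Delta_n=k)=\mu(k)\,\frac{q(k,n-1)}{q(1,n)}\longrightarrow k\mu(k).
\end{equation}

\subsection{Sentences as recursions}

A forest is a finite sequence of trees. We view it as a logical structure on its vertex set, with a predicate for the roots, the ancestor relation, and the left-to-right order among siblings, where the roots count as siblings. First-order sentences quantify over vertices, and MSO sentences may also quantify over sets of vertices. A sentence is \emph{unordered} if it does not use the sibling order.

Fix one of the three logics (first-order, MSO, unordered MSO) and an integer $r$. Two forests are equivalent if they satisfy the same sentences of quantifier rank at most $r$, and we write $[f]$ for the class of $f$. We use the following standard consequences of Ehrenfeucht-Fra\"iss\'e games (see \cite[Chapters 3 and 7]{Lib}).
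\begin{itemize}
\item[(L1)] There are finitely many classes. Concatenation of forests makes them into a monoid $M$. The class of the tree obtained by joining the roots of $f$ to a new root is a function $\rt([f])$ of $[f]$.
\item[(L2)] For first-order logic and for unordered MSO, every forest $f$ satisfies $[f]^{\ell}=[f]^{\ell+1}$ for all large $\ell$.
\item[(L3)] For first-order logic, every context $C$ and every tree $t$, the trees $C^\ell[t]$ and $C^{\ell+1}[t]$ are equivalent for all large $\ell$.
\end{itemize}
The first-order statements in (L2) and (L3) are obtained by applying to the copies of $f$ or $C$ a winning strategy for linear orders of sizes $\ell$ and $\ell+1$. The MSO statement in (L2) is Compton's lemma on disjoint unions \cite{Com}.

By (L1), the map $t\mapsto[t]$ is the value of the recursion $f_k(x_1,\ldots,x_k)=\rt(x_1\cdots x_k)$.

\section{Logical limit laws}

\begin{theo}\label{logic}
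Let $w$ be any weight sequence with $R>0$.
\begin{itemize}
\item[(i)] For every first-order sentence $\varphi$, the sequence $\pr(T_n\models\varphi)$ converges.
\item[(ii)] For every unordered MSO sentence $\varphi$, the sequence $\pr(T_n\models\varphi)$ is asymptotically periodic. All these sequences converge if and only if $w$ has unbounded support.
\item[(iii)] The sequence $\pr(T_n\models\varphi)$ is asymptotically periodic for every MSO sentence $\varphi$ if and only if
\begin{equation}\tag{$*$}\label{star}
\pr(\Delta_n\equiv j\bmod\ell)\text{ is asymptotically periodic for all }\ell\geq1\text{ and }j\in\Z.
\end{equation}
Condition \eqref{star} holds if $w$ is critical. It also holds if $w_{k+d}/w_k$ converges as $k\to\infty$ in $d\Z$.
\end{itemize}
\end{theo}

Condition \eqref{star} is clearly necessary in (iii), since MSO can count the ordered children of the root modulo $\ell$. For the rest of the proof we fix a logic and a rank, and study the distribution of $[T_n]$.

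\subsection{The critical case}

Theorem \ref{main} shows that the distribution of $[T_n]$ is asymptotically periodic, for each of the three logics. This proves (iii) and the first part of (ii). For convergence we need $m=d$, which means that $m$ divides $|u|-|v|$ for any two trees $u$ and $v$.

For first-order logic, (L3) shows that $m$ divides the size of every context. Applying this to $B[\,\cdot\,,u]$ and $B[\,\cdot\,,v]$ proves (i).

Consider next unordered MSO, and assume that $w$ has unbounded support. Take $\ell$ as in (L2) for both $u$ and $v$, and $k>2\ell$ with $w_k>0$. The forests $u^{\ell+1}v^{k-\ell-1}$ and $u^{\ell}v^{k-\ell}$ are equivalent. Adding a root gives two equivalent trees whose sizes differ by $|u|-|v|$, as required.

If the support is bounded, the property $|t|\equiv1\bmod 2d$ is expressible in unordered MSO. One guesses the size modulo $2d$ of the subtree at each vertex, and checks the guess against the boundedly many children. The probability of this property alternates between $0$ and $1$, which completes (ii).

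\subsection{The non-generic case}

We now assume that $w$ is non-generic. The elementary contexts have total weight $\nu<1$, and by \eqref{rootdeg} the missing mass corresponds to a root of large degree. We therefore start with forests which have many components.

\subsubsection{A chain on classes of forests}

Let $\sigma(f)$ be the pair formed by the number of trees and the number of vertices of a forest $f$. These pairs generate the group
\[
G=\{(k,n)\in\Z^2:\ k\equiv n\bmod d\}.
\]
Let $\Lambda$ be the subgroup generated by the differences $\sigma(f)-\sigma(f')$ with $[f]=[f']$. Then $\sigma$ induces a monoid morphism $\bar\sigma:M\to G/\Lambda$. Its image is a finite submonoid of a group, hence a subgroup, and it generates $G/\Lambda$. So $G/\Lambda$ is finite and $\bar\sigma$ is onto.

Consider the following Markov chain on $M$. From $x$, draw a Galton-Watson tree $T$, and move to $[T]x$ or to $x[T]$ with probability $1/2$ each. We call $(1,|T|)\in G$ the \emph{increment} of this step, and let $\kappa(x;y,g)$ be the probability of moving from $x$ to $y$ with increment $g$.

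The product $xy$ is accessible from both $x$ and $y$, so this chain has a unique stationary distribution $\varpi$. If $x$ is recurrent, then so is every $xy$. Hence $\varpi$ charges each fibre of $\bar\sigma$. For $z\in G$, we let $\varpi_z$ be $\varpi$ conditioned on $\{\bar\sigma=z+\Lambda\}$.

\begin{prop}\label{forest}
Let $(k,n)$ run through a sequence such that $k\to\infty$ and $q(k,n)=\e^{-o(n)}$. Then
\begin{equation}\label{forestratio}
q\big((k,n)+z\big)\sim q(k,n)\qquad\text{for every fixed }z\in G,
\end{equation}
and, for every $x\in M$,
\[
\pr\big([F_k]=x\ \big|\ |F_k|=n\big)-\varpi_{(k,n)}(x)\longrightarrow0.
\]
\end{prop}

\begin{proof}
Since $n\geq k\to\infty$, \eqref{forestratio} follows from \eqref{cyclic} and Lemma \ref{CE}. For the second claim we may pass to a subsequence along which $(k,n)$ stays in one class $z_0+\Lambda$ and, for all $x\in M$ and $z=(z_1,z_2)\in G$, the limit
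\[
h_x(z)=\lim\frac{\pr\big([F_{k+z_1}]=x,\ |F_{k+z_1}|=n+z_2\big)}{q(k,n)}
\]
exists. By \eqref{forestratio}, $\sum_xh_x(z)=1$ for all $z$. Decompose the forest according to its first tree, then according to its last tree, and average the two identities. Fatou's lemma gives
\begin{equation}\label{harmonic}
h_y(z)\geq\sum_{x\in M}\sum_{g\in G}\kappa(x;y,g)\,h_x(z-g).
\end{equation}
Both sides have sum $1$ over $y$, so equality holds.

Fix $y$, and substitute \eqref{harmonic} repeatedly into those terms of its right-hand side for which $x\neq y$. After $j$ steps, the terms which still involve a state other than $y$ add up to at most
\[
\sum_{x\neq y}\pr(\text{the chain started at $x$ first hits $y$ at time $j$}),
\]
and this tends to $0$. We obtain
\[
h_y(z)=\sum_{g\in G}\lambda_y(g)\,h_y(z-g),
\]
where $\lambda_y(g)$ is the probability that the chain started at $y$ returns to $y$, with total increment $g$ at the first return.

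If $y$ is transient, then $\lambda_y$ has mass less than $1$, and the bounded function $h_y$ vanishes. If $y$ is recurrent, we use the Choquet-Deny theorem \cite{CD}: on a countable abelian group, a bounded solution of $h=\lambda*h$, with $\lambda$ a probability measure, is invariant under the subgroup generated by the support of $\lambda$. Here this subgroup contains the total increment of every closed path at $y$. If $[f]=[f']$, the chain can go from $y$ to $y[f]$ with total increment $\sigma(f)$ or $\sigma(f')$, and then return to $y$ by one and the same path. The subgroup therefore contains $\Lambda$.

In all cases $h_y$ is $\Lambda$-periodic. It vanishes unless $z_0+z\in\bar\sigma(y)$, and we call $h(y)$ its value on that class. A step from $x$ to $y$ with increment $g$ satisfies $\bar\sigma(y)=\bar\sigma(x)+g$, so equality in \eqref{harmonic} says that $h$ is an invariant measure of the chain. It is thus a multiple of $\varpi$. Since $\sum_xh_x(0)=1$, we conclude that $h_x(0)=\varpi_{z_0}(x)$.
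\end{proof}

\begin{rem}\label{uniform}
Arguing by contradiction gives a uniform version. For fixed $z$ and $\varepsilon>0$, there are $L$ and $\delta>0$ such that both conclusions hold up to an error $\varepsilon$ whenever $k>L$ and $q(k,n)\geq\e^{-\delta n}$. The second condition costs nothing for the forest above the root of $T_n$. Indeed, by the formula in \eqref{rootdeg},
\[
\pr\big(q(\Delta_n,n-1)<\e^{-\delta(n-1)}\big)\leq\frac{\e^{-\delta(n-1)}}{q(1,n)}\longrightarrow0.
\]
\end{rem}

\subsubsection{Decomposition at the root}

Let $v_n$ be the distribution of $[T_n]$. For $k$ with $w_k>0$, let $H_{k,n}$ be the image of $\varpi_{(k,n-1)}$ under $\rt$, and set
\begin{equation}\label{beta}
\beta_n=\sum_{k:\,w_k>0}\big(\pr(\Delta_n=k)-k\mu(k)\big)\,H_{k,n}.
\end{equation}
We regard $v_n$ and $\beta_n$ as signed measures on the finite set of classes of all plane trees, and set them to $0$ when $T_n$ is not defined. We write $C_*$ for the image of such a measure under a context $C$.

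\begin{prop}\label{condens}
As $n$ tends to infinity,
\[
v_n=\sum_{C}p(C)\,C_*\beta_{n-|C|}+o(1),
\]
where the sum is over all contexts, including the one reduced to a hole.
\end{prop}

\begin{proof}
Fix $L$, and consider first the event $\{\Delta_n\leq L\}$. For an elementary context $C$, the event that $T_n$ has the form $C[t]$ has probability $p(C)q(1,n-|C|)/q(1,n)$, which tends to $p(C)$. Given this event, $t$ is distributed as $T_{n-|C|}$. Any finite number of these events are disjoint for large $n$. The elementary contexts with root degree at most $L$ have total weight $\sum_{k\leq L}k\mu(k)$, which by \eqref{rootdeg} is the limit of $\pr(\Delta_n\leq L)$. No mass is left over, so
\[
\pr\big([T_n]\in\cdot\,,\ \Delta_n\leq L\big)=\sum_{\substack{C\text{ elementary}\\ \text{root degree}\leq L}}p(C)\,C_*v_{n-|C|}+o(1).
\]

Given $\Delta_n=k$, the subtrees at the children of the root form $F_k$ conditioned on having size $n-1$. By Remark \ref{uniform},
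\[
\lim_{L\to\infty}\limsup_{n\to\infty}\Big\|\pr\big([T_n]\in\cdot\,,\ \Delta_n>L\big)-\sum_{k>L}\pr(\Delta_n=k)H_{k,n}\Big\|=0.
\]
By \eqref{rootdeg}, the sum in this display differs from $\beta_n$ by at most $\sum_{k>L}k\mu(k)+o(1)$. Letting $L$ tend to infinity, we get
\[
v_n=\sum_{C\text{ elementary}}p(C)\,C_*v_{n-|C|}+\beta_n+\eta_n,
\]
where $\eta_n$ is bounded and tends to $0$. The contexts whose hole has depth $j$ have total weight $\nu^j$. We can thus iterate this identity and conclude by dominated convergence.
\end{proof}

\subsubsection{End of the proof}

By Proposition \ref{condens} and dominated convergence, $v_n$ converges if $\beta_n$ does, and it is asymptotically periodic if $\beta_n$ is.

For first-order logic and for unordered MSO, (L2) shows that $\sigma(f)\in\Lambda$ for every forest $f$. Hence $\Lambda=G$, the measure $H_{k,n}=H$ does not depend on $(k,n)$, and $\beta_n=(1-\nu)H$. This proves (i) and (ii).

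For MSO, let $\ell=d\cdot\#(G/\Lambda)$. Then $\Lambda$ contains $(\ell,0)$ and $(0,\ell)$, so $H_{k,n}$ depends only on $k$ and $n$ modulo $\ell$. Grouping the terms of \eqref{beta} according to $k$ modulo $\ell$ shows that \eqref{star} makes $\beta_n$ asymptotically periodic. This proves the equivalence in (iii).

Assume finally that $w_{k+d}/w_k$ converges. The limit is then $R^{-d}$, so $\mu(k+d)/\mu(k)\to1$. It is enough to check \eqref{star} when $\ell$ and $j$ are multiples of $d$. Take a subsequence along which, for all such $j$, the limit
\[
c_j=\lim\pr(\Delta_n\equiv j\bmod\ell)-\sum_{k\equiv j\bmod\ell}k\mu(k)
\]
exists. Apply Remark \ref{uniform} to \eqref{forestratio} with $z=(d,0)$. For every $\varepsilon>0$ and all large $L$, we get $\pr(\Delta_n=k+d)\geq(1-\varepsilon)\pr(\Delta_n=k)$ for all $k>L$, except for a set of values of $\Delta_n$ whose probability tends to $0$. Sum over $k\equiv j$, let $n$ and then $L$ tend to infinity, and let $\varepsilon$ tend to $0$. This gives $c_{j+d}\geq c_j$.

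Since $j$ is taken modulo $\ell$, all the $c_j$ are equal. Their sum is $1-\nu$, so $c_j=(1-\nu)d/\ell$ whatever the subsequence. Hence \eqref{star} holds, and Theorem \ref{logic} is proved. \qed

\section{Sharpness of the assumptions}

We close by showing that criticality in Theorem \ref{main}, and the conditions \eqref{star} and $R>0$ in Theorem \ref{logic}, cannot be removed.

\begin{prop}\label{sharp}\leavevmode
\begin{itemize}
\item[(i)] If $w$ is non-generic or if $R=0$, there is a recursion with two values whose distribution on $T_n$ is not asymptotically periodic.
\item[(ii)] There is a non-generic $w$ for which $\pr(\Delta_n\text{ is even})$ is not asymptotically periodic.
\item[(iii)] There are a sequence $w$ with $R=0$ and a first-order sentence $\varphi$ for which $\pr(T_n\models\varphi)$ is not asymptotically periodic.
\end{itemize}
\end{prop}

\begin{proof}
(i) The limits $c_k=\lim\pr(\Delta_n=k)$ exist, and their sum $\nu$ is less than $1$. This follows from \eqref{rootdeg} if $w$ is non-generic, and all the $c_k$ are zero if $R=0$ \cite[Theorem 7.1]{Jan}. Choose $N_1<N_2<\cdots$ growing so fast that
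\[
\sum_{k<N_j}|\pr(\Delta_n=k)-c_k|\leq1/j\qquad\text{for }n\in I_j=[N_{j+1}/2,N_{j+1}].
\]
Let $E$ be the union of the intervals $[N_j,N_{j+1})$ for even $j$, and let $f_k$ be constant, equal to $1$ if $k\in E$ and to $0$ otherwise. For $n\in I_j$ we have $\Delta_n<N_{j+1}$. So $\pr(\Delta_n\in E)$ tends to $\sum_{k\in E}c_k+1-\nu$ along the $I_j$ with $j$ even, and to $\sum_{k\in E}c_k$ along those with $j$ odd. The lengths of these intervals tend to infinity, which rules out asymptotic periodicity.

(ii) For an infinite set $E$ of positive integers containing $1$ and $2$, let $w_0=1$, $w_k=k^{-3}/8$ for $k\in E$, and $w_k=0$ otherwise. Then $R=1$, $d=1$, and $w$ is non-generic with $\nu<1/4$. By \eqref{rootdeg}, if $E$ has finitely many odd elements, then $\pr(\Delta_n\text{ is even})>3/4$ for large $n$. If it has finitely many even elements, this probability is less than $1/4$ for large $n$.

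The distribution of $T_n$ depends only on $E\cap[1,n)$, so we can build $E$ in stages. Having fixed $E\cap[1,N)$, complete it provisionally with all even integers from $N$ on. Take $N'>2N$ such that the probability exceeds $3/4$ on $[N'/2,N']$, and fix $E\cap[1,N')$. Do the same with the odd integers at the next stage, and keep alternating. The resulting sequence is above $3/4$ on arbitrarily long intervals, and below $1/4$ on others.

(iii) Let $w_0=w_1=1$, and $w_k=0$ when $k\geq2$ is not a power of $2$. For $k=2,4,8,\ldots$ in turn, choose $w_k\geq k!$ so large that $T_{k+1}$ is a star with probability at least $1/2$. This is possible because the other trees of that size only use smaller degrees. The first-order sentence ``the tree has height $1$'' then has probability at least $1/2$ when $n-1$ is a power of $2$, and probability $0$ otherwise.
\end{proof}

\end{document}
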